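# A short proof of the RCD characterization of stratified spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertrand, Ketterer, Mondello and Richard proved that a compact stratified space is RCD(K,N) exactly when its dimension is at most N, its Ricci curvature is at least K on the regular set, and its cone angles in codimension two are at most 2π. We give a short proof that uses no spectral theory, regularity theory or heat kernel bounds on stratified spaces. At strata of codimension at least three, the metric only needs to be uniformly equivalent to its conical model.

## 1. Introduction

Let $X$ be a compact stratified space of dimension $n$ with an iterated edge metric $g$, distance $d$ and volume measure $\mathrm{vol}$. Write $M$ for its regular set, $\Sigma^j$ for its singular stratum of dimension $j\le n-2$, and $\Sigma=X\setminus M$.

**Theorem.** *Let $K\in\mathbb R$ and $1\le N\le\infty$. Then $(X,d,\mathrm{vol})$ is $\mathrm{RCD}(K,N)$ if and only if $n\le N$, $\mathrm{Ric}_g\ge K$ on $M$, and the cone angle is at most $2\pi$ at every point of $\Sigma^{n-2}$.*

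### Previous work

For finite $N$ this is Theorem A of Bertrand, Ketterer, Mondello and Richard [BKMR]. The hard part of their proof is that eigenfunctions of the Laplacian are Lipschitz. This takes four steps:

1. The Ricci bound is transferred to the links.
2. Mondello's Lichnerowicz theorem [Mo] is applied to the tangent spheres, which are themselves stratified.
3. The regularity theory of Akutagawa, Carron and Mazzeo [ACM] gives a gradient bound with a logarithmic loss.
4. Cutoffs with controlled Laplacian and Moser iteration remove the loss.

The Bochner inequality then follows using ultracontractivity of the heat semigroup. The converse uses optimal transport, stability under Gromov–Hausdorff convergence, and a theorem of Bacher and Sturm on cones.

Honda [Ho] simplified the passage to the Bochner inequality. His criterion takes as input the Lipschitz bound for eigenfunctions and the compactness of $W^{1,2}\subset L^2$. Steps 1–4 followed by his criterion form the simplest earlier proof that I know. The later criterion of Honda and Sun [HS] also takes a Lipschitz estimate as input.

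Singular sets of higher codimension are known to be removable in related settings. Codimension four is treated in [DWWW, HS]. Antonelli and Székelyhidi [AS] reach codimension greater than $3-\frac1{n-1}$ for $L^\infty$ metrics on closed manifolds. They combine the refined Kato inequality with Moser iteration, the Cheng–Yau estimate and Green's function barriers; see also [CCHSTT, WWX, KWW, BZ]. These removability results do not allow a stratum of codimension two.

### What is new

The contribution is the proof. We replace eigenfunctions by the resolvents $u=(\lambda-\Delta)^{-1}f$, where $f\in C_c^\infty(M)$ and $\lambda=1+|K|$. These are bounded by the maximum principle. Wherever $v=|\nabla u|$ is large, it satisfies
$$v\Delta v\ge |\nabla v|^2/n,$$
with no lower order term. One integration by parts then bounds $v$, provided that $\Sigma$ has zero capacity for the measure $v\,d\mathrm{vol}$. For this it suffices that
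$$\int_{B_r(x)}|\nabla u|=O(r^{j+2})\qquad\text{at each }x\in\Sigma^j,$$
with no uniformity in $x$. For $j\le n-3$ this follows from Caccioppoli's inequality. For $j=n-2$ it follows from the Poincaré inequality of the round sphere.

This replaces all of steps 1–4. It needs no Sobolev, Poincaré or doubling inequality on $X$. The only properties of the links used in codimension at least three are that their regular sets are connected and have finite volume. For the converse, we improve $N$ to $n$ and read off the angle bound from Bishop's volume inequality.

The proof also gives a slightly stronger statement: the theorem holds for every smooth metric on $M$ satisfying (C1) and (C2) below.

Several ingredients are borrowed. The refined Kato inequality is used to remove singularities in [AS]. The integration by parts is that of Yau's Liouville theorem [Y]. Lemma 3 is an elementary version, for flat cones, of the monotonicity formula in [ACM]. Proposition 5 adapts Honda's argument to resolvents. All of these are proved below.

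## 2. Setting

### Stratified spaces

We recall the part of the definition [BKMR, §1] that we use. The space $X$ is compact and connected. The regular set $M$ is an open dense $n$-manifold with a smooth metric $g$, and $\Sigma^j$ is a $j$-manifold.

Each $x\in\Sigma^j$ has a neighbourhood identified with the product of a ball in $\mathbb R^j$ and a truncated cone over a link $Z$. The link is a compact connected stratified space of dimension $n-j-1$, with an iterated edge metric $k$. In the coordinates $(y,\rho,z)$, the stratum $\Sigma^j$ is $\{\rho=0\}$, and $M$ is $\{\rho>0,\ z\in Z^{\rm reg}\}$. Put
$$s=(|y|^2+\rho^2)^{1/2},\qquad g_x=|dy|^2+d\rho^2+\rho^2k,$$
so that $x$ is the point $s=0$. Near $x$ we have:

**(C1)** $C^{-1}g_x\le g\le Cg_x$.

**(C2)** If $j=n-2$, then $Z=\mathbb R/2\pi\mathbb Z$, $k=a^2d\theta^2$, and $|g-g_x|_{g_x}\le Cs^\gamma$ for some $\gamma>0$. The *cone angle* at $x$ is $2\pi a$.

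These conditions come from freezing at $x$ the coefficients of the model metric in the definition of an iterated edge metric. In (C2), freezing changes the model by $O(s)$. The constants $a,C,\gamma$ may depend on $x$.

A continuous curve is *admissible* if, outside a finite set of times, it is $C^1$ and lies in $M$. The distance $d$ is the infimum of the lengths of admissible curves. The measure $\mathrm{vol}$ is the Riemannian measure on $M$, with $\mathrm{vol}(\Sigma)=0$. We omit it from integrals.

If $n=1$, then $X$ is a smooth circle and the theorem is classical. We prove it for $n\ge2$.

### Quoted results

Besides textbook analysis on smooth manifolds, we use three general facts. They concern compact metric measure spaces whose measure is finite and has full support. Our sign convention is $\Delta=\operatorname{div}\nabla$.

**(Q1)** [AGS2, EKS, AMS, CM] Suppose that the Cheeger energy is quadratic, and that every Sobolev function with $|\nabla u|\le1$ has a 1-Lipschitz representative. Then $\mathrm{RCD}(K,N)$ is equivalent to the following condition, called $\mathrm{BE}(K,N)$:
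$$\frac12\int|\nabla u|^2\Delta\psi\ \ge\ \int\psi\Big(\frac{(\Delta u)^2}N+\langle\nabla u,\nabla\Delta u\rangle+K|\nabla u|^2\Big)\tag{1}$$
for all $u,\psi\in D(\Delta)$ with $\Delta u\in W^{1,2}$, $\psi\ge0$ and $\psi,\Delta\psi\in L^\infty$.

**(Q2)** [AGS1] On an $\mathrm{RCD}(K,N)$ space, the heat semigroup satisfies $\|\nabla P_tf\|_\infty\le e^{-Kt}\|\nabla f\|_\infty$ for Lipschitz $f$.

**(Q3)** [St] On an $\mathrm{RCD}(K,n)$ space, $\mathrm{vol}\,B_r(p)/V(r)$ is nonincreasing for $0<r<r_0(K,n)$. Here $V(r)$ is the volume of an $r$-ball in the simply connected $n$-dimensional space form of Ricci curvature $K$.

The equivalence (Q1) is also the starting point of [BKMR], and is often taken as the definition of RCD. We need (Q2) and (Q3) only for the "only if" direction.

## 3. Cutoff functions

**Lemma 1.**

(a) *$M$ is connected and has finite volume, and $d$ restricts to the Riemannian distance of $(M,g)$.*

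(b) *Near $x\in\Sigma$ we have $C^{-1}s\le d(x,\cdot)\le Cs$, and $\mathrm{vol}\,B_r(x)=O(r^n)$. In particular, $d$ induces the topology of $X$.*

(c) *$\Sigma^j$ is a countable union of compact sets, each of which can be covered by $O(r^{-j})$ balls of radius $r$ as $r\to0$.*

*Proof.* By induction on the dimension, starting from the circle, $Z^{\rm reg}$ is connected and has finite volume. By (C1), $\mathrm{vol}\{s<r\}=O(r^n)$. By compactness, $M$ has finite volume.

Join two regular points $(y,\rho,z)$ and $(y',\rho',z')$ of a chart as follows. Decrease $\rho$ to a small value $\delta$, move $y$ to $y'$, move $z$ to $z'$ along a fixed path in $Z^{\rm reg}$, and increase $\delta$ to $\rho'$. This path lies in $M$, and its length is at most
$$C(|y-y'|+\rho+\rho')+O(\delta).\tag{2}$$
Thus every point of $X$ has a neighbourhood that meets $M$ in a connected set. As $X$ is connected and $M$ is dense, $M$ is connected. By (2), an admissible curve between regular points can be rerouted around each of its singular points at arbitrarily small cost. This proves (a).

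The bound (2) also holds for endpoints with $\rho=0$ or $\rho'=0$. Hence $y$ is a Lipschitz parametrization of $\Sigma^j$ near $x$, which proves (c). It also gives $d(x,\cdot)\le Cs$ at regular points near $x$. Applied at any singular point $p$, this shows that regular points tending to $p$ converge to it in $d$. So the inequality extends to singular points near $x$. The reverse inequality follows from $|\nabla s|\le C$, and (b) follows. ∎

**Lemma 2.** *Let $w\ge0$ be integrable on $M$. Suppose that for every $j$ and every $x\in\Sigma^j$,*
$$\int_{B_r(x)}w=O(r^{j+2})\quad\text{as }r\to0,\tag{3}$$
*with a constant that may depend on $x$. Then there are compactly supported Lipschitz functions $\eta_i:M\to[0,1]$, eventually equal to $1$ on each compact subset of $M$, such that $\int w|\nabla\eta_i|^2\to0$.*

*Proof.* Let $\mu=w\,\mathrm{vol}$. For $q\in\mathbb N$, the set
$$\{x\in X:\ \mu(B_r(x))\le q\,r^{j+2}\text{ for all }r>0\}$$
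is closed, because the measure of an open ball is lower semicontinuous in its centre. These sets cover $\Sigma^j$. Intersecting them with the sets of Lemma 1(c), we write $\Sigma$ as a countable union of compact sets $Q$ satisfying
$$\mu\{d(\cdot,Q)<r\}\le C_Q\,r^{-j}r^{j+2}=C_Q\,r^2\qquad(0<r\le1).$$

For such a $Q$ and an integer $l\ge1$, let $\zeta$ be the function $2+l^{-1}\log d(\cdot,Q)$ truncated to $[0,1]$. It vanishes near $Q$ and equals $1$ where $d(\cdot,Q)\ge e^{-l}$. Summing over the shells $e^{-p-1}\le d(\cdot,Q)<e^{-p}$, for $l\le p<2l$, gives
$$\int|\nabla\zeta|^2d\mu\le e^2C_Q/l.$$

Now fix $\varepsilon>0$ and a compact subset of $M$. Enumerate the sets as $Q_1,Q_2,\dots$. For each $Q_p$, choose such a function $\zeta_p$ that equals $1$ on the compact subset and satisfies $\int|\nabla\zeta_p|^2d\mu<2^{-p}\varepsilon$. Since $\Sigma$ is compact, the minimum $\eta$ of finitely many $\zeta_p$ vanishes near $\Sigma$, and $\int|\nabla\eta|^2d\mu<\varepsilon$. Let $\varepsilon\to0$ along an exhaustion of $M$. ∎

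### The Sobolev space

Let $W$ be the Hilbert space of all $u\in W^{1,2}_{\rm loc}(M)$ with $u,|\nabla u|\in L^2$. By Lemma 1(b), Lemma 2 applies to $w=1$. With the resulting cutoffs, $\eta_iu\to u$ in $W$ for every bounded $u\in W$. By truncation and mollification, $C_c^\infty(M)$ is dense in $W$.

A Lipschitz function on $X$ has local slope $|\nabla u|$ almost everywhere, by Rademacher's theorem on $M$. The Dirichlet integral, set to $+\infty$ outside $W$, is lower semicontinuous on $L^2$, and Lipschitz functions are dense in $W$. Hence the Cheeger energy is $\frac12\int|\nabla u|^2$ with domain $W$, and the minimal relaxed gradient is $|\nabla u|$.

If $|\nabla u|\le1$, then $u$ has a 1-Lipschitz representative on $M$ by Lemma 1(a), and this extends to $X$. So (Q1) applies to $X$.

### Resolvents

Fix $\lambda=1+|K|$ and put
$$\mathcal U=\{(\lambda-\Delta)^{-1}f:\ f\in C_c^\infty(M)\}.$$
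Each $u=(\lambda-\Delta)^{-1}f$ in $\mathcal U$ is smooth on $M$ and satisfies $\Delta u=\lambda u$ outside $\operatorname{supp}f$. Moreover,
$$|\lambda u|\le\|f\|_\infty.\tag{4}$$
Indeed, testing the equation with $h=(\lambda u-\|f\|_\infty)_+\in W$ gives $\int h^2\le0$, and the same argument applies to $-u$.

## 4. Energy growth at an edge

Let $m\ge3$. On $\mathbb R^m=\mathbb R^{m-2}\times\mathbb R^2$, with polar coordinates $(\rho,\theta)$ in the second factor, let
$$g_a=|dy|^2+d\rho^2+a^2\rho^2d\theta^2.$$
This is a cone metric whose radial coordinate is the Euclidean norm $s$. It is uniformly equivalent to the Euclidean metric. Put $D_r=\{s<r\}$ and $S_r=\partial D_r$.

**Lemma 3.** *Let $0<a\le1$, and let $G$ be a measurable Riemannian metric near $0$ with $|G-g_a|_{g_a}\le Cs^\gamma$. If $U\in W^{1,2}$ is weakly $G$-harmonic near $0$, then $\int_{D_r}|\nabla U|^2=O(r^m)$.*

*Proof.* All norms and integrals in this proof refer to $g_a$. Write the $G$-energy as
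$$E(r)=\int_{D_r}\langle A\nabla U,\nabla U\rangle.$$
For small $r$, the symmetric tensor $A$ satisfies $|A-I|\le\varepsilon$ on $\overline{D_r}$, where $\varepsilon=C'r^\gamma\le\frac14$.

The function $E$ is absolutely continuous, and $U|_{S_r}\in W^{1,2}(S_r)$ for almost every $r$. For such $r$, let $c$ be the mean of $U$ on $S_r$, and set
$$H=\frac1{r^2}\int_{S_r}(U-c)^2,\qquad T=\int_{S_r}|\nabla^{\rm tan}U|^2,\qquad R=\int_{S_r}(\partial_sU)^2.$$

The measure on $S_r$ is $a$ times the round measure. Since $a\le1$, the norm of a tangential gradient is at least its round norm. The Poincaré inequality of the round sphere therefore gives
$$H\le \frac T{m-1}.\tag{5}$$

Next, $U$ minimizes the $G$-energy for its boundary values. Compare it with $c$ plus the 1-homogeneous extension of $(U-c)|_{S_r}$. This competitor has $g_a$-energy $\frac rm(H+T)$, so by (5),
$$E\le(1+\varepsilon)\frac rm(H+T)\le(1+\varepsilon)\frac{rT}{m-1}.\tag{6}$$

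Finally, test the equation with $\chi(s)U$ and with $\chi(s)$, where $\chi$ approximates the indicator of $[0,r]$. For almost every $r$ this gives $E=\int_{S_r}(U-c)\langle A\nabla U,\partial_s\rangle$. Hence
$$2E\le r(H+R)+2\varepsilon r\sqrt{H(T+R)}\le\frac{rT}{m-1}+rR+2\varepsilon r(T+R).\tag{7}$$

Adding $m-2$ times (6) to (7) yields
$$mE\le(1+3\varepsilon)\,r(T+R).$$
Since $E'\ge(1-\varepsilon)(T+R)$, we obtain $rE'\ge m(1-4C'r^\gamma)E$. Thus $r^{-m}\exp(4mC'r^\gamma/\gamma)E(r)$ is nondecreasing, and so it stays bounded as $r\to0$. ∎

## 5. The gradient bound

**Proposition 4.** *If $\mathrm{Ric}_g\ge K$ on $M$ and all cone angles are at most $2\pi$, then every $u\in\mathcal U$ has bounded gradient.*

*Proof.* Let $u=(\lambda-\Delta)^{-1}f$ with $f\ne0$, and put $v=|\nabla u|$.

**Step 1: the weight $w=v$ satisfies (3).** Let $x\in\Sigma^j$, and recall that $\Delta u=\lambda u$ near $x$.

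Suppose first that $j\le n-3$. For small $r$, take a Lipschitz cutoff $\chi$ equal to $1$ on $B_r(x)$ and to $0$ outside $B_{2r}(x)$, with $|\nabla\chi|\le1/r$. Testing the equation with $\chi^2u$ and using (4) gives
$$\int_{B_r(x)}v^2\le4\int u^2|\nabla\chi|^2=O(r^{n-2}).$$
By Cauchy–Schwarz and Lemma 1(b), $\int_{B_r(x)}v=O(r^{n-1})$. This suffices because $n-1\ge j+2$.

Suppose now that $j=n-2$. Identify a neighbourhood of $x$ with an open set of $\mathbb R^n$ through $(y,\rho e^{i\theta})$. As a limit in $W$ of functions in $C_c^\infty(M)$, the function $u$ lies in the Euclidean space $W^{1,2}$ there. Euclidean test functions belong to $W$, so $\Delta u=\lambda u$ holds weakly across $\{\rho=0\}$. Consequently
$$U(p,t)=u(p)\cos(\sqrt\lambda\,t)$$
is weakly harmonic for $g+dt^2$ near $0\in\mathbb R^{n+1}$.

By (C2), Lemma 3 applies with $m=n+1$. For small $r$ we have $B_r(x)\times(-r,r)\subset D_{Cr}$, and $|\nabla U|\ge v/2$ on this set. Therefore $\int_{B_r(x)}v^2=O(r^n)$. By Cauchy–Schwarz, $\int_{B_r(x)}v=O(r^n)=O(r^{j+2})$.

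**Step 2: a differential inequality.** At a point where $v>0$, take an orthonormal frame with $e_1=\nabla u/v$, and write $u_{ik}$ for the entries of the Hessian. Then $|\nabla v|^2=\sum_iu_{1i}^2$. Since $u_{11}=\Delta u-\sum_{i>1}u_{ii}$ is a sum of $n$ terms,
$$\frac{u_{11}^2}n\le(\Delta u)^2+\sum_{i>1}u_{ii}^2.$$
This gives the refined Kato inequality
$$|\nabla^2u|^2+(\Delta u)^2\ge\Big(1+\frac1n\Big)u_{11}^2+2\sum_{i>1}u_{1i}^2\ge\Big(1+\frac1n\Big)|\nabla v|^2.$$

Let $L=\|f\|_\infty+\max_{\operatorname{supp}f}v$. The open set $\{v>L\}\subset M$ is disjoint from $\operatorname{supp}f$. On it we have $\Delta u=\lambda u$, and $|\Delta u|\le v$ by (4). As $\lambda+K\ge1$, Bochner's formula gives there
$$v\Delta v+|\nabla v|^2\ge|\nabla^2u|^2+(\lambda+K)v^2\ge|\nabla^2u|^2+(\Delta u)^2.$$
Hence
$$\Delta v\ge\frac{|\nabla v|^2}{nv}\qquad\text{on }\{v>L\}.\tag{8}$$

**Step 3: integration by parts.** Let $\eta_i$ be the cutoffs of Lemma 2 for $w=v$. Put $\phi=1-L/v$ on $\{v>L\}$ and $\phi=0$ elsewhere. Then $\phi$ is locally Lipschitz on $M$, $0\le\phi\le1$, and $\langle\nabla\phi,\nabla v\rangle\ge0$. Multiply (8) by $\eta_i^2\phi$ and integrate by parts on $M$:
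$$I_i:=\int\eta_i^2\phi\,\frac{|\nabla v|^2}v\le2n\int\eta_i\phi\,|\nabla\eta_i||\nabla v|\le2n\,I_i^{1/2}\Big(\int v|\nabla\eta_i|^2\Big)^{1/2}.$$
Each $I_i$ is finite, so $I_i\le4n^2\int v|\nabla\eta_i|^2\to0$. Thus $\nabla v=0$ on $\{v>L\}$.

It follows that $\max(v,L)$ is constant on the connected manifold $M$. It equals $L$ on $\operatorname{supp}f$, so $v\le L$ everywhere. ∎

## 6. Proof of the theorem

The next proposition makes no assumption on the angles. We use it in both directions.

**Proposition 5.** *If $\mathrm{Ric}_g\ge K$ on $M$ and every $u\in\mathcal U$ has bounded gradient, then $X$ satisfies $\mathrm{BE}(K,n)$.*

*Proof.* First let $u\in\mathcal U$, with $|\nabla u|\le L$. Put
$$e=\tfrac12|\nabla u|^2,\qquad F=\langle\nabla u,\nabla\Delta u\rangle+K|\nabla u|^2.$$
The function $F$ is bounded because $\Delta u=\lambda u-f$. On $M$ we have $|\nabla e|\le L|\nabla^2u|$, and Bochner's formula gives
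$$\Delta e\ge|\nabla^2u|^2+F.\tag{9}$$

Let $\eta_i$ be the cutoffs for $w=1$. Testing (9) with $\eta_i^2$ and applying Young's inequality gives
$$\frac12\int\eta_i^2|\nabla^2u|^2\le2L^2\int|\nabla\eta_i|^2+\int|F|.$$
So $\nabla^2u\in L^2$, and therefore $e\in W$.

Let $\psi$ be as in (1). Test (9) with $\eta_i\psi$, which tends to $\psi$ in $W$, and use $|\nabla^2u|^2\ge(\Delta u)^2/n$. In the limit,
$$\int e\,\Delta\psi=-\int\langle\nabla e,\nabla\psi\rangle\ge\int\psi\Big(\frac{(\Delta u)^2}n+F\Big).$$
This is (1) with $N=n$, for $u\in\mathcal U$.

Now let $u\in D(\Delta)$ with $\Delta u\in W$. Choose $f_i\in C_c^\infty(M)$ converging to $\lambda u-\Delta u$ in $W$, and put $u_i=(\lambda-\Delta)^{-1}f_i$. Then $u_i\to u$ in $W$, and $\Delta u_i=\lambda u_i-f_i\to\Delta u$ in $W$. Since $\psi$ and $\Delta\psi$ are bounded, every term of (1) passes to the limit. ∎

**The conditions are sufficient.** Propositions 4 and 5 give $\mathrm{BE}(K,n)$, and hence $\mathrm{BE}(K,N)$ for all $N\ge n$. By (Q1), $X$ is $\mathrm{RCD}(K,N)$.

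**The conditions are necessary.** Suppose that $X$ is $\mathrm{RCD}(K,N)$. Apply (1) with $u,\psi\in C_c^\infty(M)$. Since $\psi\ge0$ is arbitrary, Bochner's formula gives
$$|\nabla^2u|^2+\mathrm{Ric}_g(\nabla u,\nabla u)\ge\frac{(\Delta u)^2}N+K|\nabla u|^2\quad\text{on }M.$$
At a given point, choosing $\nabla^2u=0$ with $\nabla u$ arbitrary gives $\mathrm{Ric}_g\ge K$. Choosing $\nabla u=0$ and $\nabla^2u=g$ gives $n\le N$.

By (Q2), each $u=\int_0^\infty e^{-\lambda t}P_tf\,dt$ in $\mathcal U$ satisfies $|\nabla u|\le\|\nabla f\|_\infty/(\lambda+K)$. By Proposition 5 and (Q1), $X$ is therefore $\mathrm{RCD}(K,n)$.

At a regular point $p$, the ratio in (Q3) tends to $1$ as $r\to0$. So $\mathrm{vol}\,B_r(p)\le V(r)$ for $r<r_0(K,n)$. As $M$ is dense, the same bound holds at every point of $X$.

Let $x\in\Sigma^{n-2}$ have cone angle $2\pi a$. Measuring rays from the origin with (C2) shows that $B_r(x)$ contains $M\cap\{s<(1-o(1))r\}$. This set has volume $(a+o(1))\,\omega_nr^n$, where $\omega_n$ is the volume of the Euclidean unit ball. Since $V(r)=(1+o(1))\,\omega_nr^n$, we conclude that $a\le1$. ∎

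## References

- **[ACM]** K. Akutagawa, G. Carron, R. Mazzeo, *Hölder regularity of solutions for Schrödinger operators on stratified spaces*, J. Funct. Anal. 269 (2015); arXiv:1409.0154.
- **[AGS1]** L. Ambrosio, N. Gigli, G. Savaré, *Metric measure spaces with Riemannian Ricci curvature bounded from below*, Duke Math. J. 163 (2014).
- **[AGS2]** L. Ambrosio, N. Gigli, G. Savaré, *Bakry–Émery curvature-dimension condition and Riemannian Ricci curvature bounds*, Ann. Probab. 43 (2015).
- **[AMS]** L. Ambrosio, A. Mondino, G. Savaré, *Nonlinear diffusion equations and curvature conditions in metric measure spaces*, Mem. Amer. Math. Soc. 262 (2019), no. 1270.
- **[AS]** G. Antonelli, G. Székelyhidi, *Removability of non-isolated singularities for Einstein metrics and RCD spaces*, arXiv:2609.01464.
- **[BKMR]** J. Bertrand, C. Ketterer, I. Mondello, T. Richard, *Stratified spaces and synthetic Ricci curvature bounds*, Ann. Inst. Fourier 71 (2021), 123–173; arXiv:1804.08870.
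- **[BZ]** Y. Bi, J. Zhu, *Positive scalar curvature obstructions via singular dimension descent*, arXiv:2606.20528.
- **[CCHSTT]** Y. Chen, S.-K. Chiu, M. Hallgren, G. Székelyhidi, T. D. Tô, F. Tong, *On Kähler–Einstein currents*, arXiv:2502.09825.
- **[CM]** F. Cavalletti, E. Milman, *The globalization theorem for the curvature-dimension condition*, Invent. Math. 226 (2021).
- **[DWWW]** X. Dai, C. Wang, L. Wang, G. Wei, *Singular metrics with nonnegative scalar curvature and RCD*, arXiv:2412.09185.
- **[EKS]** M. Erbar, K. Kuwada, K.-T. Sturm, *On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces*, Invent. Math. 201 (2015).
- **[Ho]** S. Honda, *Bakry–Émery conditions on almost smooth metric measure spaces*, Anal. Geom. Metr. Spaces 6 (2018); arXiv:1804.07043.
- **[HS]** S. Honda, S. Sun, *From almost smooth spaces to RCD spaces*, arXiv:2502.20998.
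- **[KWW]** M. Khuri, J. Wang, J. Wang, *Riemannian positive mass theorem in all dimensions in the presence of low-codimension singularities*, arXiv:2606.23529.
- **[Mo]** I. Mondello, *The local Yamabe constant of Einstein stratified spaces*, Ann. Inst. H. Poincaré Anal. Non Linéaire 34 (2017); arXiv:1411.7996.
- **[St]** K.-T. Sturm, *On the geometry of metric measure spaces. II*, Acta Math. 196 (2006).
- **[WWX]** J. Wang, J. Wang, Z. Xie, *$L^\infty$-metrics on tori and Schoen's conjecture*, arXiv:2606.21325.
- **[Y]** S.-T. Yau, *Some function-theoretic properties of complete Riemannian manifold and their applications to geometry*, Indiana Univ. Math. J. 25 (1976).
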